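\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,fullpage,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\TL}{\mathbb{T}_L}
\newcommand{\unitq}{{\mathbb{H}_1}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\bq}{\bar{\mathbf{q}}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
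\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{From complete disorder to self-organised hydrodynamics\\ in body attitude coordination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the Self-Organised Hydrodynamics based on Quaternions (SOHQ) from an individual based model started in complete disorder. The initial positions and attitudes are independent and uniform. The speed, the noise, the coordination rate and the interaction kernel are arbitrary and fixed, and the nematic average is replaced by an analytic approximation of it. The density $n$ tends to infinity, in a box that may be arbitrarily large. We prove that order appears in a time window of bounded length around an explicit time of order $\log n$. The attitude field that emerges has correlation length of order $\sqrt{\log n}$. It is the leading eigenvector of an explicit Gaussian matrix field, and it carries topological defects. Away from these defects, and for a positive macroscopic time, the agents then follow the SOHQ system with this random initial datum. Thus the dynamics itself creates the local order and the separation of scales that derivations of such equations usually assume.
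\end{abstract}

\paragraph{Keywords:} Body attitude coordination; quaternions; symmetry breaking; hydrodynamic limit; Gaussian field; topological defects; Generalised Collision Invariant.

\paragraph{AMS Subject Classification:} 35Q92, 60K35, 82C22, 82C26, 92D50

\section{Introduction}

Macroscopic models of collective motion are meant to explain how agents that only see their neighbours come to move coherently over large distances. Their derivations, however, take much of this for granted. One introduces by hand a small parameter $\eps$, and one supposes that the agents already have a mean orientation varying on the scale $1/\eps$. The experiment that founded the subject \cite{Vicsek} is different: the agents start with random positions and random orientations, and the large structures form by themselves.

In this paper we connect the two pictures for the body attitude model of Degond, Frouvelle, Merino-Aceituno and Trescases \cite{DFMT}, where attitudes are unit quaternions. Those authors formally obtained a first order system for the density and the mean attitude, the SOHQ system. Our \textbf{main contribution} (Th.~\ref{th:main}) is a proof that this system arises from the disordered particle system, with no assumption of initial order, no imposed macroscopic scale and no upper bound on the volume. The theorem identifies when order appears, on which scale, with which law, and how it then moves. It holds at every noise level.

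The result has two limitations besides the high density. First, the average of Ref.~\cite{DFMT} is the leading eigenvector of a $Q$-tensor, and it is undefined in the isotropic state. We use an analytic approximation of it, with a fixed and arbitrarily small resolution $\delta>0$. The case $\delta=0$ is not covered. Second, the SOHQ system is justified in a space-time neighbourhood of the defect-free region. We do not follow the defects, and we do not go beyond shocks.

\medskip
Self-organised hydrodynamics and the Generalised Collision Invariants (GCI) were introduced for the Vicsek model in Ref.~\cite{DM}, and extended to body attitudes in Refs.~\cite{DFM,DFMT}. Later works treat phase transitions \cite{DDFM}, hyperbolicity \cite{DFMT2} and solutions with non-trivial topology \cite{DDN}. Mean-field limits on bounded time intervals are proved in Refs.~\cite{BCC,BDM,Diez}. The passage from the kinetic Vicsek equation to its hydrodynamics is studied in Ref.~\cite{JXZ}, through a Hilbert expansion around a given ordered solution. To our knowledge, no earlier work obtains self-organised hydrodynamics from disordered data. For mean-field rotators, which have no spatial structure, the breakdown of propagation of chaos at long times is analysed in Refs.~\cite{BGP,Ban}.

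The idea that an unstable symmetric state decays into a pattern described by a Gaussian field comes from physics \cite{OJK}, as does the creation of defects by this process \cite{Kibble}. For scalar order parameters it was made rigorous by Giacomin \cite{Gia} and by De Masi, Orlandi, Presutti and Triolo \cite{DOPT}. The closest result to ours is that of Hairer, L\^e and Rosati \cite{HLR}. They show that the Allen--Cahn equation with a random datum forms fronts along a Gaussian nodal set, which then move by mean curvature. We follow the same scenario, but here the broken symmetry is continuous, there is no comparison principle, and the limit is a non-conservative hyperbolic system.

Our proof exploits the analyticity of the pattern produced by the instability. Analytic data were used by Nishida \cite{Nis2} for the Euler limit of the Boltzmann equation. In our setting the data are analytic only locally, because of the defects, while the interaction is non-local. We therefore solve the kinetic equation in an algebra of Taylor polynomials whose degree is proportional to the macroscopic length. The error is exponentially small, and it is passed on to the particles by a localised energy inequality in a negative Sobolev norm. The use of such norms for empirical measures is classical \cite{FM,BGP}.

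\medskip
Sec.~\ref{sec:discussion} describes the results. Sec.~\ref{sec:model} presents the model and the energy inequality. The main theorem is stated and proved in Sec.~\ref{sec:hydro}, and Sec.~\ref{sec:defects} draws consequences for defects and global order.

\section{Discussion of the main results}\label{sec:discussion}

\subsection{Preliminaries}

We identify the unit quaternions $\unitq$ with the unit sphere of $\R^4$, and $\ud\q$ is the uniform \emph{probability} measure. An agent with attitude $\q$ has velocity $\vv(\q)=\mathrm{Im}(\q\,\mathbf{e_1}\q^*)$. Unless stated otherwise, $L^2$ and $H^j$ are spaces of complex functions on $\unitq$. For a function or measure $f$ on $\unitq$ we set
$$\rho_f=\int f\,\ud\q,\qquad Q_f=\int\Big(\q\otimes\q-\frac14\Id\Big)f\,\ud\q .$$

Let $E$ be the space of real symmetric trace-free $4\times4$ matrices. We identify $Y\in E$ with the function $\q\cdot Y\q$ and give $E$ the norm of $L^2$. Then $E$ is the eigenspace of $\Delta_\q$ for the eigenvalue $-8$, and the orthogonal projection on it is $\Pi f=12\,\q\cdot Q_f\q$. We write $E_*$ for the open set of matrices whose largest eigenvalue is simple. For $Y\in E_*$, we denote by $\bq(Y)$ the corresponding unit eigenvector. It is defined up to sign, so it represents one body attitude.

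\subsection{The SOHQ system}

For a noise parameter $d'>0$, the local equilibria are $\rho M_{\bq}$, where $M_{\bq}$ is the probability density proportional to $\exp(2(\q\cdot\bq)^2/d')$. The SOHQ system is
\begin{equation}\label{eq:SOHQ}
\begin{aligned}
&\pa_s\rho+c_1\nabla_x\cdot(\rho\,\vv(\bq))=0,\\
&\rho\big(\pa_s\bq+c_2(\vv(\bq)\cdot\nabla_x)\bq\big)+c_3[\vv(\bq)\times\nabla_x\rho]\,\bq\\
&\qquad\qquad+c_4\rho\big[\nabla_{x,\rm rel}\bq\;\vv(\bq)+(\nabla_{x,\rm rel}\cdot\bq)\vv(\bq)\big]\bq=0 .
\end{aligned}
\end{equation}
Here vectors are identified with imaginary quaternions, $\nabla_{x,\rm rel}\bq$ is the matrix with rows $(\pa_{x_i}\bq)\bq^*$, and $\nabla_{x,\rm rel}\cdot\bq$ is its trace. The constants $c_i=c_i(d')$ are given in Ref.~\cite[Th.~4.1]{DFMT}. We use two facts from Ref.~\cite[Secs.~4.2--4.4]{DFMT}, neither of which involves a formal limit.
\begin{itemize}
\item[(F1)] $Q_{M_{\bq}}=c_1(\bq\otimes\bq-\frac14\Id)$, where $c_1(d')$ is positive and continuous.
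\item[(F2)] The GCI associated with $\bq$ are the solutions of $\nabla_\q\cdot(M_{\bq}\nabla_\q\psi)=(\mathbf p\cdot\q)(\bq\cdot\q)M_{\bq}$ with $\mathbf p\perp\bq$. At a point where $(\rho,\bq)$ is differentiable and $\rho>0$, Eq.~\eqref{eq:SOHQ} holds provided that
$$\int(\pa_s+\vv\cdot\nabla_x)(\rho M_{\bq})\,\psi\,\ud\q=0\quad\text{for every GCI }\psi .$$
\end{itemize}

\subsection{The three stages of self-organisation}

Let $n$ be the number of agents per unit volume, and let $\lambda$ be the growth rate of homogeneous perturbations of the isotropic state (Eq.~\eqref{eq:L} below). Put
\begin{equation}\label{eq:ell}
\ell=\Big(\frac{\log n}{2\lambda}\Big)^{1/2}.
\end{equation}
In a box much larger than $\ell$, Th.~\ref{th:main} gives the following history.
\begin{enumerate}[1.]
\item The agents look disordered until the time $t_n=\frac1{2\lambda}\log(n\ell^3)$.
\item Within a time of order one around $t_n$, those near the point $\ell x$ reach the equilibrium $M_{\bq(\cY(x))}$. Here $\cY$ is an explicit stationary Gaussian field with values in $E$.
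\item At the time $t_n+\ell s$, those near $\ell x$ have distribution $\rho(s,x)M_{\bq(s,x)}$, where $(\rho,\bq)$ solves Eq.~\eqref{eq:SOHQ} with initial datum $(1,\bq(\cY))$.
\end{enumerate}
The small parameter of the formal theory is therefore $\eps=1/\ell$, and its value is set by the density. In a box much smaller than $\ell$, the field $\cY$ is constant and a single flock forms.

\section{Modeling: the individual based model and its mean-field approximation}\label{sec:model}

\subsection{The individual based model}

Fix $\nu,D>0$ and put $d=D/\nu$. The speed is normalised to $1$. The kernel $K\in C_c^\infty(\R^3)$ is radial and non-negative, with $K(0)>0$ and $\int K=1$. We put $\sigma^2=\int x_1^2K\,\ud x$. There are $N$ agents in the torus $\TL=(\R/L\Z)^3$, $L\ge1$, and $n=N/L^3$. We view their empirical measure as a periodic measure on $\R^3\times\unitq$:
$$f^N=\frac1n\sum_{i=1}^N\sum_{j\in\Z^3}\delta_{(X_i+Lj,\,\q_i)} .$$
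For $\delta>0$ define
\begin{equation}\label{eq:G}
G(Q)=\frac{e^{Q/\delta}}{\tr e^{Q/\delta}},\qquad G_f=G(Q_f/\rho_f),
\end{equation}
with $G_f=\Id/4$ if $\rho_f=0$. With independent Brownian motions $B^i$ in $\R^4$, the model is the Stratonovich system
\begin{equation}\label{eq:IBM}
\ud X_i=\vv(\q_i)\,\ud t,\qquad
\ud\q_i=P_{\q_i^\perp}\circ\Big(\nu\,G_{K*f^N}(X_i)\,\q_i\,\ud t+\sqrt{D/2}\,\ud B^i_t\Big).
\end{equation}
Its coefficients are smooth. \emph{The initial data $(X_i,\q_i)$ are independent and uniform on $\TL\times\unitq$.} We write $\mathscr F_t$ for the filtration.

\begin{remark}[Relation with the average of Ref.~\cite{DFMT}]
In Ref.~\cite{DFMT}, the matrix $G(Q)$ is replaced by $\bq(Q)\otimes\bq(Q)$, and an additional rule is called for when the leading eigenvalue is multiple. If that eigenvalue exceeds the others by $g$, the two matrices differ by $O(e^{-g/\delta})$. So Eq.~\eqref{eq:G} changes the behaviour appreciably only for agents whose neighbours have almost no preferred attitude.
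\end{remark}

\subsection{Mean-field approximation}

For a matrix $G$, let $\cT[G]f=-\nu\nabla_\q\cdot(P_{\q^\perp}G\q\,f)$. Note that $\cT[\Id]=0$. By It\^o's formula,
$$\ud f^N=\cA(f^N)\,\ud t+\ud\cW,\qquad \cA(f)=-\vv\cdot\nabla_xf+\frac D4\Delta_\q f+\cT[G_{K*f}]f,$$
where $\la\ud\cW,\varphi\ra=n^{-1}\sqrt{D/2}\sum_{i,j}\nabla_\q\varphi(X_i+Lj,\q_i)\cdot\ud B^i$.

For $Q\in E$ we have $G(Q)=\Id/4+Q/(4\delta)+O(|Q|^2)$ and $\cT[Q]1=4\nu\,\q\cdot Q\q$. The linearisation of $\cA$ at the isotropic state $1$ is therefore
\begin{equation}\label{eq:L}
\cL=-\vv\cdot\nabla_x+\frac D4\Delta_\q+\beta K*\Pi,\qquad \beta=\frac{\nu}{12\delta},\qquad\text{and we put}\quad\lambda=\beta-2D .
\end{equation}
We always take $\delta$ so small that $\lambda>0$. Constants $c,C>0$ never depend on $n$ or $L$.

We measure errors in local versions of the norm of $H^{-6}(\R^3\times\unitq)$. For $\eta,\mu\in(0,1]$ and $y\in\R^3$ let
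$$\Lambda=1-\Delta_x-\eta\Delta_\q,\qquad\chi_y(x)=e^{-\mu\sqrt{1+|x-y|^2}},\qquad \|u\|_y=\|\Lambda^{-3}(\chi_yu)\|_{L^2(\R^3\times\unitq)},$$
and $\|u\|_{y,\pm}=\|(1-\Delta_\q)^{\pm1/2}u\|_y$. Given $\theta>0$, we fix $\eta$ and $\mu$ so that (Lem.~\ref{lem:norm})
\begin{equation}\label{eq:dissip}
\la\cL u,u\ra_y\le(\lambda+\theta)\|u\|_y^2-c\|u\|_{y,+}^2\qquad\text{for real }u .
\end{equation}
Smooth functions are multipliers of $H^{-6}$. Hence $\|u\|_y\le Ce^{\mu|y-y'|}\|u\|_{y'}$, and $\|u\|_y$ controls every derivative of $K*\rho_u$ and $K*Q_u$ near $y$.

Dirac masses and their derivatives of order at most two belong to $H^{-6}$. Consequently, for periodic $0\le\zeta(x)\le1$,
\begin{equation}\label{eq:noise}
\EE\|\zeta(f^N(0)-1)\|_y^2\le\frac Cn\int\chi_y\zeta\,\ud x,\qquad
\frac{\ud}{\ud t}[\zeta\cW]_y\le\frac Cn\int\chi_y\zeta\,\ud f^N ,
\end{equation}
where $[\,\cdot\,]_y$ is the quadratic variation for the norm $\|\cdot\|_y$. Periodic copies cause no loss, since $\sum_j\chi_y(x+Lj)\le C$. By translation invariance, the spatial marginal of $\EE f^N(t)$ is the Lebesgue measure.

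The next estimate compares the particles with any approximate solution. Its weight
$$\omega_R(y)=e^{-\frac\mu2(|y|-R)_+}$$
shrinks with time, so that nothing needs to be known about distant agents.

\begin{proposition}[Localised energy inequality]\label{prop:energy}
Let $\theta,A>0$. There are $V,C>0$ such that the following holds for large $n$. Let $F(t,x,\q)$, $t'\le t\le t''$, be real and $\mathscr F_{t'}$-measurable, with $\|F(t,x)\|_{L^2}\le A$ and $\rho_F\ge1/2$. Assume that $\mathfrak r(t,x)=\|\pa_tF-\cA(F)\|_{H^{-1}}$ is bounded. Put $a(t)=\sup_x\|F-1\|_{L^2}$ and $m(t,y)=\|f^N-F\|_y$. For $y_0\in\R^3$ and $R(t)=R_0-V(t-t')\ge1$, let
$$\omega(t,y)=\omega_{R(t)}(y-y_0),\qquad \cE(t)=\int\omega\,m^2\,\ud y .$$
Then $m(t,y)^2\le C\cE(t)$ for $|y-y_0|\le R(t)$ and, up to a continuous local martingale,
\begin{equation}\label{eq:energy}
\ud\cE\le\Big[\big(2\lambda+3\theta+C\min(1,a^2+\cE)\big)\cE+C\int\omega\,\mathfrak r^2\,\ud x+\frac{CR_0^3}{n}\Big]\ud t .
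\end{equation}
\end{proposition}

\begin{proof}
The first claim holds because $m$ changes by a bounded factor on unit balls. Let $f=f^N$, $h=f-F$ and $H=K*Q_h/(4\delta)$. We have
\begin{equation}\label{eq:rem}
\cA(f)-\cA(F)-\cL h=\cT[G_{K*F}-\tfrac14\Id]h+\cT[G_{K*f}-G_{K*F}]f-\cT[H]1 .
\end{equation}
We estimate this in $\|\cdot\|_{x,-}$, after multiplication by a smooth cut-off of unit size around a point $x$. Write $m=m(t,x)$. Near $x$, the positive measure $f$ has mass at most $C(1+m)$. All derivatives of $H$ are $O(m)$, and those of $G_{K*F}-\Id/4$ are $O(a)$. Since $G$ is bounded and $K*\rho_F\ge1/2$,
$$|G_{K*f}-G_{K*F}|\le C\min(1,m),\qquad|G_{K*f}-G_{K*F}-H|\le Cm(a+m).$$
Each term of Eq.~\eqref{eq:rem} is thus $O(m)$, the second being estimated as the divergence of a measure. If $a+m\le1$, we rewrite the last two terms as
$$\cT[G_{K*f}-G_{K*F}-H]f+\cT[H](F-1+h),$$
and every term is $O(m(a+m))$. Summing over a partition of unity gives
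\begin{equation}\label{eq:nonlin}
\|\cA(f)-\cA(F)-\cL h\|_{y,-}^2\le C\int\chi_y\min(1,a+m)^2m^2\,\ud x .
\end{equation}

Now apply It\^o's formula to $\|h\|_y^2$, with Eqs.~\eqref{eq:dissip}, \eqref{eq:noise}, \eqref{eq:nonlin} and Young's inequality. The drift is at most
$$2(\lambda+\theta)m(t,y)^2+C\int\chi_y\Big(\min(1,a+m)^2m^2+\mathfrak r^2+\frac{1+m^2}n\Big)\ud x .$$
We integrate against $\omega(t,y)$ and use $\int\omega(t,y)\chi_y(x)\,\ud y\le C\omega(t,x)$. Where $|x-y_0|>R(t)$ we have $\pa_t\omega=-\mu V\omega/2$, and this absorbs the nonlinear term if $V$ is large. Where $|x-y_0|\le R(t)$ we use $m^2\le C\cE$.
\end{proof}

We shall use Eq.~\eqref{eq:energy} as follows. Suppose that its bracket is at most $\kappa\cE+b$ up to a stopping time, with constants $\kappa,b>0$. Then $e^{-\kappa t}(\cE+b/\kappa)$, stopped at that time, is a non-negative supermartingale. With probability at least $1-1/\ell$ we therefore have, up to that time,
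\begin{equation}\label{eq:doob}
\cE(t)\le\ell\,e^{\kappa(t-t')}\big(\cE(t')+b/\kappa\big).
\end{equation}

\section{Hydrodynamic limit from the disordered state}\label{sec:hydro}

We consider a sequence of systems \eqref{eq:IBM} with $n\to\infty$, and with either $L/\ell\to\infty$ (\emph{large boxes}) or $L/\ell\to0$ (\emph{small boxes}). The length $\ell$ is given by Eq.~\eqref{eq:ell}. Set
\begin{equation}\label{eq:tn}
\Omega=\min(L,\ell)^3,\qquad t_n=\frac{\log(n\Omega)}{2\lambda},
\end{equation}
so that $t_n/\ell^2\to1$. For $\xi\in\R^3$ define a symmetric operator on $E$ by
\begin{equation}\label{eq:B}
B(\xi)=\frac{\beta\sigma^2}2|\xi|^2+\Pi\,(\xi\cdot\vv)\Big(\lambda-\frac D4\Delta_\q\Big)^{-1}(1-\Pi)(\xi\cdot\vv)\,\Pi .
\end{equation}
Let $\cY$ be the centred Gaussian field with values in $E$ and covariance
\begin{equation}\label{eq:cov}
\EE[\cY(x)\otimes\cY(x')]=\frac\beta\lambda\int e^{i\xi\cdot(x-x')}e^{-2B(\xi)}\,\mathfrak m(\ud\xi),
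\end{equation}
where $\mathfrak m=(2\pi)^{-3}\ud\xi$ for large boxes, and $\mathfrak m$ is the Dirac mass at $0$ for small boxes. This field extends to an entire function. Its \emph{defect set} is $\cZ=\{x\in\R^3:\cY(x)\notin E_*\}$.

The homogeneous collision operator is
$$\Gamma(f)=\frac D4\Delta_\q f+\cT[G_f]f .$$
We show in Sec.~\ref{sec:equilibria} that it vanishes on the functions $\rho M_{\bq}$ for a parameter $d'=d+O(e^{-c/\delta})$. From now on, $M_{\bq}$ and Eq.~\eqref{eq:SOHQ} refer to this $d'$. We also construct, for $Y\in E_*$, a solution $\Psi(\tau;Y)$ of $\pa_\tau\Psi=\Gamma(\Psi)$ with
$$\Psi=1+e^{\lambda\tau}Y+O(e^{2\lambda\tau})\ \text{ as }\tau\to-\infty,\qquad \Psi\to M_{\bq(Y)}\ \text{ as }\tau\to+\infty .$$
Finally, for $\varphi\in C_c^\infty(\R^3\times\unitq)$ we put $\bar\varphi=\int\varphi\,\ud y$ and
$$f^N_\varphi(t,x)=\int\varphi(y-\ell x,\q)\,f^N(t,\ud y,\ud\q).$$
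This quantity observes the agents at a bounded distance from $\ell x$.

\begin{theorem}[From disorder to SOHQ]\label{th:main}
Let $\nu,D>0$. There is $\delta_0>0$ such that, for every $\delta\in(0,\delta_0)$ and every kernel $K$ as in Sec.~\ref{sec:model}, the following holds. The particle systems and the field $\cY$ can be realised on one probability space so that, almost surely and for every $\varphi$:
\begin{enumerate}[i)]
\item \emph{(Onset of order.)} For every $\tau\in\R$,
$$f^N_\varphi(t,x)-\int\bar\varphi\,\Psi(t-t_n;\cY(x))\,\ud\q\longrightarrow0,$$
uniformly for $0\le t\le t_n+\tau$ and $x$ in compact subsets of $\R^3\setminus\cZ$.
\item \emph{(Hydrodynamics.)} There is a relatively open set $\cU\subset[0,\infty)\times\R^3$, determined by $\cY$ and containing $\{0\}\times(\R^3\setminus\cZ)$, on which the SOHQ system \eqref{eq:SOHQ} with
$$\rho(0,x)=1,\qquad\bq(0,x)=\pm\bq(\cY(x))$$
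has a solution that is analytic in $x$. Locally uniformly in $\cU\cap\{s>0\}$,
$$f^N_\varphi(t_n+\ell s,x)\longrightarrow\rho(s,x)\int\bar\varphi\,M_{\bq(s,x)}\,\ud\q .$$
\end{enumerate}
\end{theorem}

Eq.~\eqref{eq:SOHQ} is understood for local choices of the sign of $\bq$. The proof occupies the rest of this section.

\subsection{Equilibria and Generalised Collision Invariants}\label{sec:equilibria}

In this subsection, the constants that determine how small $\delta$ must be depend only on $\nu$ and $D$. By (F1), $\Gamma(\rho M_{\bq})=0$ as soon as
$$d'=d\,\frac{1+3e^{-c_1(d')/\delta}}{1-e^{-c_1(d')/\delta}} .$$
For small $\delta$, the intermediate value theorem gives a solution in $[d,2d]$, and $d'=d+O(e^{-c/\delta})$.

\begin{lemma}[Linearisation at an equilibrium]\label{lem:eq}
Let $\delta$ be small and $M=M_{\bq}$. The kernel of $\Gamma'(M)$ is the four-dimensional tangent space to the manifold $\{\rho M_{\bq}\}$, and $0$ is a semisimple eigenvalue. If $\sP$ is the spectral projection on the kernel, then
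$$\|e^{t\Gamma'(M)}(1-\sP)\|_{L^2\to L^2}+t^{1/2}\|e^{t\Gamma'(M)}(1-\sP)\|_{H^{-1}\to L^2}\le Ce^{-ct}.$$
Moreover, $\int\psi\,\Gamma'(\rho M)u\,\ud\q=0$ for every $u$ and every GCI $\psi$ associated with $\bq$.
\end{lemma}

\begin{proof}
By homogeneity, $\Gamma'(\rho M)=\Gamma'(M)$ and $\Gamma'(M)M=0$. It remains to consider $u=M\phi$ with $\int M\phi\,\ud\q=0$. For such $u$,
$$\Gamma'(M)u=\frac D4\nabla_\q\cdot\big(M\nabla_\q(\phi-J\phi)\big),$$
where $J\phi$ is the function $\frac2d\,\q\cdot(G'(Q_M)Q_{M\phi})\q$ minus its $M$-mean. The operator $J$ is symmetric in $L^2(M)$, because $G$ is the gradient of $\delta\log\tr e^{Q/\delta}$.

Choose coordinates $(q_0,\dots,q_3)$ with $\bq=(1,0,0,0)$, and let $E_1$ be the span of the functions $q_0q_j$, $j=1,2,3$. The operator $J$ preserves parity in $q_0$. If $\phi$ is odd, $Q_{M\phi}$ has only entries $(0,j)$ and $(j,0)$, so $J\phi\in E_1$. Since $ME_1$ is tangent to the equilibria, $J=1$ on $E_1$. Hence $J$ acts on odd functions as the orthogonal projection on $E_1$. If $\phi$ is even, $Q_{M\phi}$ is block diagonal, and on such matrices $G'(Q_M)=O(\delta^{-1}e^{-c_1/\delta})$. Therefore $1-J$ vanishes on $E_1$ and is at least $1/2$ on $E_1^\perp$.

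It follows that, on functions of zero mass, $\Gamma'(M)$ is self-adjoint and non-positive for the $H^{-1}$ scalar product defined by $-\nabla_\q\cdot(M\nabla_\q\,\cdot)$. Its resolvent is compact and its kernel is $ME_1$. It differs from $\frac D4\Delta_\q$ by an operator bounded from $L^2$ to $H^{-1}$, so it generates an analytic semigroup with the stated bounds. Finally, by (F2), $\int\psi\,\Gamma'(M)u\,\ud\q$ is the scalar product in $L^2(M)$ of $(1-J)\phi$ with an element of $E_1$, which is zero.
\end{proof}

\begin{proposition}[Orbits leaving the isotropic state]\label{prop:orbit}
Let $\delta$ be small and $Y\in E$.
\begin{enumerate}[i)]
\item There is a unique solution $\Psi(\tau;Y)$, $\tau\in\R$, of $\pa_\tau\Psi=\Gamma(\Psi)$ such that $\Psi=1+e^{\lambda\tau}Y+O(e^{2\lambda\tau})$ in $L^2$ as $\tau\to-\infty$.
\item Fix $\tau_0$. For $T$ large and $y$ in a neighbourhood of $Y$ in $L^2$ that does not depend on $T$, the solution $H(\tau;y)$ with $H(-T)=1+e^{-\lambda T}y$ exists on $[-T,\tau_0]$. It is holomorphic in $y$, and
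$$\|H(\tau;y)-\Psi(\tau;Y)\|_{L^2}\le C_{Y,\tau_0}\,e^{\lambda\tau}\big(\|y-Y\|_{L^2}+e^{-\lambda T}\big).$$
\item If $Y\in E_*$, then $\Psi(\tau;Y)\to M_{\bq(Y)}$ in $L^2$ as $\tau\to+\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Proof of points i) and ii).} Write $\Gamma(1+u)=\cL_0u+\cN_0(u)$, with $\cL_0=\frac D4\Delta_\q+\beta\Pi$. The map $\cN_0:L^2\to H^{-1}$ is holomorphic near every real $u$ with $\rho_u>-1$, and it vanishes to second order at $0$. Also,
\begin{equation}\label{eq:L0}
\|e^{t\cL_0}\|_{L^2\to L^2}\le e^{\lambda t},\qquad\|e^{t\cL_0}\|_{H^{-1}\to L^2}\le C(1+t^{-1/2})e^{\lambda t}.
\end{equation}
For $\tau_*$ sufficiently negative, the map
$$u\mapsto e^{\lambda\tau}Y+\int_{-\infty}^\tau e^{(\tau-s)\cL_0}\cN_0(u(s))\,\ud s$$
is a contraction of a ball for the norm $\sup_{\tau\le\tau_*}e^{-\lambda\tau}\|u\|_{L^2}$. This gives $\Psi$ on $(-\infty,\tau_*]$. It extends to all times because the drift is bounded. The same contraction estimate, started at time $-T$, gives ii) on $[-T,\tau_*]$. Holomorphic dependence on the initial datum gives ii) on $[\tau_*,\tau_0]$.

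\smallskip
\textbf{Proof of point iii).} The function $\Psi$ solves on all of $\R$ a linear Fokker--Planck equation whose drift is bounded, with all its $\q$-derivatives, independently of $\delta$ and $Y$. By $L^1$-contraction, $\Psi$ is the limit of the solutions of this equation started from $1$ in the distant past. So it is a probability density. Harnack's inequality and parabolic regularity give $\Psi\ge c$ and $\|\Psi\|_{C^1}\le C$, uniformly in $\delta$ and $Y$.

The equation is $O(4)$-equivariant. We may thus take $Y$ diagonal, with its largest entry at the index $0$. Then $Q_\Psi$ and $G_\Psi=\mathrm{diag}(g_0,\dots,g_3)$ are diagonal. Let $p_j=q_j^2$, let $\la\cdot\ra$ be the mean under $\Psi$, and for $j\ge1$ put
$$\gamma_j=\la p_0-p_j\ra,\qquad I_j(\tau)=\int_{-\infty}^\tau(g_0-g_j)\,\ud s .$$
Then $g_j=g_0e^{-\gamma_j/\delta}$. We work on the maximal interval $(-\infty,\tau^*)$ where all the $\gamma_j$ are positive. There, $g_0$ is the largest entry, so $g_0\ge1/4$. Testing the equation against $p_0-p_j$ gives
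\begin{equation}\label{eq:gap}
\gamma_j'=-2D\gamma_j+4\nu(g_0-g_j)\la p_0p_j\ra+2\nu\sum_{k\ne0,j}\big\la p_k\big[(g_0-g_k)p_0-(g_j-g_k)p_j\big]\big\ra .
\end{equation}
Fix $b_0\in(0,\nu/12]$ with $4\nu\la p_0p_j\ra\ge2b_0$. The sum in Eq.~\eqref{eq:gap} is at least $-g_j$. Hence there is $K_0$, independent of $\delta$, such that
\begin{equation}\label{eq:gap1}
\gamma_j'\ge b_0/4-2D\gamma_j\qquad\text{whenever }\gamma_j\ge K_0\delta .
\end{equation}

For smaller gaps we use the reflection that exchanges $q_0$ and $q_j$. The reflected density $\tilde\Psi$ solves the same linear equation with $g_0$ and $g_j$ exchanged. Thus $\|\Psi-\tilde\Psi\|_{L^1}\le CI_j$, by $L^1$-contraction and the $C^1$ bound. The square bracket in Eq.~\eqref{eq:gap} is at least $(g_j-g_k)(p_0-p_j)$. The functions $p_0-p_j$ and $p_k(p_0-p_j)$ are odd under the reflection, so their means are $O(I_j)$. Therefore
$$\gamma_j'\ge2b_0I_j'-CI_j .$$
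While $\gamma_j\le K_0\delta$, we also have $I_j'\ge c\gamma_j/\delta$. As $\tau\to-\infty$, the ratio $\gamma_j/I_j$ tends to $4\delta\lambda=\nu/3-8D\delta$, which exceeds $b_0$ for small $\delta$. As long as $b_0I_j\le\gamma_j\le K_0\delta$, we get $CI_j\le C\delta I_j'$. Hence $\gamma_j'\ge\frac32b_0I_j'$ for small $\delta$. So the inequality $\gamma_j\ge b_0I_j$ persists, and $\gamma_j$ grows exponentially until it reaches $K_0\delta$. After that, Eq.~\eqref{eq:gap1} applies. We conclude that $\tau^*=\infty$ and $\liminf\gamma_j\ge b_0/(8D)$.

At large times, $Q_\Psi$ and $Q_M$, with $M=M_{\bq(Y)}$, thus lie in the convex set of diagonal matrices whose entry of index $0$ exceeds the others by some $c_*>0$ independent of $\delta$. On this set, $G$ has a Lipschitz constant $\vartheta=O(\delta^{-1}e^{-c_*/\delta})$. For $\phi=\Psi/M-1$, with norms in $L^2(M)$, we obtain
$$\frac12\frac{\ud}{\ud\tau}\|\phi\|^2\le-\frac D4\|\nabla_\q\phi\|^2+C\vartheta\|\phi\|\,\|\nabla_\q\phi\| .$$
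Poincar\'e's inequality gives exponential decay when $\delta$ is small.
\end{proof}

From now on $\delta$ is fixed, and constants may depend on it.

\subsection{Growth of the fluctuations}

On the Fourier mode $e^{ik\cdot x}$, the operator $\cL$ acts as $\cL_k=-ik\cdot\vv+\frac D4\Delta_\q+\beta\hat K(k)\Pi$.

\begin{lemma}[The linearised semigroup]\label{lem:lin}\mbox{}
\begin{enumerate}[i)]
\item For all $k$, $\|e^{t\cL_k}\|_{L^2\to L^2}\le e^{(\lambda-c\min(1,|k|^2))t}$. If $u'=\cL_ku+g$ with $u(t')=0$ and $\|g(t)\|_{H^{-1}}\le e^{2\lambda t}$, then $\|u(t)\|_{L^2}\le Ce^{2\lambda t}$, uniformly in $k$ and $t'$.
\item For $|k|\le2$, $t\ge2$ and all $j$, as operators from $H^{-j}$ to $H^j$,
$$\|e^{t\cL_k}\|+t^{-1}\|\nabla_ke^{t\cL_k}\|\le C_je^{(\lambda-c|k|^2)t}.$$
\item The real symmetric operator $A(\xi)=\Pi(\xi\cdot\vv)\Pi$ commutes with $B(\xi)$. If $t/\ell^2\to1$, then
$$e^{-\lambda t}e^{t\cL_{\xi/\ell}}-e^{-itA(\xi)/\ell}e^{-B(\xi)}\Pi\longrightarrow0$$
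as operators from $L^2$ to $H^1$, locally uniformly in $\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The term $ik\cdot\vv$ is skew-adjoint. The rest of $\cL_k$ is self-adjoint and at most $\max(0,\beta\hat K(k)-2D)$, and $\hat K(k)\le1-c\min(1,|k|^2)$. This gives the first bound. By the energy estimate, a source acting during a unit time interval produces at most $C\sup\|g\|_{H^{-1}}$ in $L^2$, uniformly in $k$. Summing the resulting geometric series completes i). Point ii) follows from i), Duhamel's formula for $\nabla_ke^{t\cL_k}$, and parabolic smoothing on the first and last unit time intervals.

For iii), the function $\xi\cdot\vv(\q)$ is invariant under left multiplication of $\q$ by rotations about $\xi$, and under right multiplication by rotations about $\mathbf{e_1}$. This action of a two-dimensional torus commutes with $\cL_{\xi/\ell}$, $A(\xi)$ and $B(\xi)$. The space $E$ is spanned by the entries of the rotation matrix of $\q$. Its complexification therefore splits into nine lines, which carry the nine distinct characters indexed by $\{-1,0,1\}^2$. So $A(\xi)$ and $B(\xi)$ are diagonal in the same basis.

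In each of the nine corresponding subspaces of $L^2$, $\lambda$ is a simple eigenvalue of $\cL_0$. Since $\hat K(k)=1-\sigma^2|k|^2/2+O(|k|^4)$, second order perturbation theory \cite{Kato} shows that the perturbed eigenvalues are those of $\lambda-iA(k)-B(k)$, up to $O(|k|^3)$. The eigenprojections change by $O(|k|)$. The rest of the spectrum of $\cL_0$ is non-positive, so the complementary part of the semigroup is $O(e^{\lambda t/2})$ for small $k$. This proves iii) in $L^2$, and smoothing gives it in $H^1$.
\end{proof}

Define times $t_1<t_2<t_n$ by
$$t_1=t_n/2,\qquad t_2=t_n-T,\qquad e^{\lambda T}=\ell^{12}.$$

\begin{proposition}[Emergence of an analytic Gaussian pattern]\label{prop:linear}
There are $\theta,\gamma>0$ and real $\mathscr F_{t_1}$-measurable functions $F^0(t,x,\q)$, $0\le t\le t_2$, with the following properties.
\begin{enumerate}[i)]
\item We have $\|F^0(t,x)-1\|_{L^2}\le C\ell^{-7}$ and, with probability tending to $1$,
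$$\sup_{t\le t_2}\int\omega_{\ell^3/2}(y)\,\|f^N(t)-F^0(t)\|_y^2\,\ud y\le n^{-\gamma}.$$
\item The function $y_n(x)=e^{\lambda T}(F^0(t_2,\ell x)-1)$ is holomorphic on $\{x\in\C^3:|\mathrm{Im}\,x|<1\}$, with values in $L^2$. It converges in law to $\cY$ for the topology of locally uniform convergence.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $c_0=\min\big(\lambda,\beta(1-\sup_{|k|\ge1}\hat K)\big)$ and $\gamma=c_0/(10\lambda)$. Exponents written $O(\theta)$ have constants depending only on $\lambda$, and we take $\theta$ small compared with $\gamma$. We call an event \emph{likely} if its probability tends to $1$. Note that $e^{2\lambda t_1}=n^{1/2+o(1)}$, and that $e^{-c\ell^3}$ is smaller than every power of $n$.

\smallskip
\textbf{Step 1: a first bound.} Apply Prop.~\ref{prop:energy} on $[0,t_1]$ with $F=1$, $y_0=0$ and $R_0=9\ell^3$, so that $R(t)\ge8\ell^3$. Call the energy $\cE_0$, and stop it if it reaches $n^{-\gamma}$. By Eqs.~\eqref{eq:noise} and \eqref{eq:doob}, it is likely that
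\begin{equation}\label{eq:first}
\cE_0(t)\le n^{-1+o(1)}e^{(2\lambda+4\theta)t}\le n^{-1/2+O(\theta)}
\end{equation}
until it is stopped. This bound is smaller than $n^{-\gamma}$, so it holds on all of $[0,t_1]$.

\smallskip
\textbf{Step 2: the dominant part.} Let $\Xi(\ud s)$ be the sum of $\ud\cW_s$ and an atom $f^N(0)-1$ at $s=0$. Put $z(t)=\int_{[0,t]}e^{(t-s)\cL}\,\Xi(\ud s)$. Then $w=f^N-1-z$ satisfies $w(0)=0$ and
$$\pa_tw=\cL w+\cA(f^N)-\cL(f^N-1).$$
Outside the ball of radius $R(t)$ we have $\omega_{\ell^3}\le e^{-c\ell^3}\omega_{R(t)}$. Eqs.~\eqref{eq:dissip}, \eqref{eq:nonlin} and \eqref{eq:first} therefore give
$$\int\omega_{\ell^3}\|w(t_1)\|_y^2\,\ud y\le C\int_0^{t_1}e^{2(\lambda+\theta)(t_1-s)}\big(\cE_0+e^{-c\ell^3}\big)\cE_0\,\ud s\le n^{-1+O(\theta)} .$$

We now cut off the source $\Xi$ in time, space and frequency. If $L\le8\ell^3$, let $\zeta=1$. Otherwise, let $\zeta$ be the periodisation of $\zeta_0(x/\ell^3)$, where $\zeta_0$ is a smooth cut-off equal to $1$ on $\{|x|\le2\}$ and supported in $\{|x|<3\}$. Let $S$ be a Fourier multiplier in $x$ with a smooth even symbol $0\le S(k)\le1$, equal to $1$ for $|k|\le1$ and to $0$ for $|k|\ge2$. For $t\ge t_1$ put
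$$z^\flat(t)=\int_{[0,t_1/2]}e^{(t-s)\cL}S\zeta\,\Xi(\ud s).$$
The difference $z(t_1)-z^\flat(t_1)$ has three parts. We bound $\EE\int\omega_{\ell^3}\|\cdot\|_y^2\,\ud y$ for each of them by It\^o's isometry.
\begin{itemize}
\item The noise on $(t_1/2,t_1]$ contributes $n^{-3/4+O(\theta)}$, by Eqs.~\eqref{eq:dissip} and \eqref{eq:noise}.
\item The source $(1-\zeta)\Xi$ is supported in $\{|x|\ge2\ell^3\}$. By the same equations, it contributes $O(e^{-c\ell^3})$.
\item The source $(1-S)\zeta\,\Xi$ has frequencies $|k|\ge1$. In $H^{-6}(\TL\times\unitq)$, its initial variance and its mean quadratic variation per unit time are $O(\ell^9/n)$. By the last part of Lem.~\ref{lem:norm}, it contributes $n^{-1/2-c_0/(2\lambda)+O(\theta)}$.
\end{itemize}
Hence it is likely that
\begin{equation}\label{eq:t1}
\int\omega_{\ell^3}\|f^N(t_1)-1-z^\flat(t_1)\|_y^2\,\ud y\le n^{-1/2-2\gamma}.
\end{equation}

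\smallskip
\textbf{Step 3: an analytic solution.} For periodic $u$, write $u=L^{-3}\sum_k\hat u(k)e^{ik\cdot x}$ with $k\in(2\pi/L)\Z^3$, and let
$$\tn u_j=L^{-3}\sum_ke^{\ell|k|}\sup_{t_1\le t\le t_2}e^{-j\lambda(t-t_n)}\|\hat u(t,k)\|_{L^2}.$$
Note that $\tn u_j\le\ell^{-12}\tn u_{j+1}$. The measures $\mathfrak m_n=\Omega L^{-3}\sum_k\delta_{\ell k}$ converge vaguely to $\mathfrak m$, and their mass on unit balls is uniformly bounded. By Lem.~\ref{lem:lin}~ii),
$$\EE\|\hat z^\flat(t_1,k)\|^2_{L^2}\le C\ell^9n^{-1}e^{2\lambda t_1-c\ell^2|k|^2}.$$
With Lem.~\ref{lem:lin}~i) and $e^{2\lambda t_n}=n\Omega$, this gives $\EE\tn{z^\flat}_1\le C\ell^{9/2}$. So the event $\tn{z^\flat}_1\le\ell^5$ is likely. Outside it we set $F^0=1$.

On this event we look for a solution $F^0=1+z^\flat+w$ of $\pa_tF^0=\cA(F^0)$ on $[t_1,t_2]$, with a new unknown $w$ vanishing at $t_1$. The nonlinearity is
$$\cN(u)=\cT[G_{1+K*u}-\tfrac14\Id]u+\cT[G_{1+K*u}-\tfrac14\Id-\tfrac1{4\delta}K*Q_u]1 .$$
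The two matrices are convergent power series in $K*\rho_u$ and $K*Q_u$, starting at order one and two respectively. For scalar $g$ we have $\tn{gu}_{i+j}\le\tn g_i\tn u_j$. Hence, when $\tn u_0$ and $\tn{u'}_0$ are small, the norm $\tn\cdot_2$ of $\cN(u)-\cN(u')$, taken with $H^{-1}$ in place of $L^2$, is at most
$$C(\tn u_1+\tn{u'}_1)\tn{u-u'}_1.$$
By Lem.~\ref{lem:lin}~i), Duhamel's formula for $w$ is a contraction, of ratio $O(\ell^{-7})$, on a ball $\tn w_2\le C\ell^{10}$. This constructs $F^0$, with $\tn{F^0-1}_0\le C\ell^{-7}$. We put $F^0=1$ for $t<t_1$.

Apply Prop.~\ref{prop:energy} on $[t_1,t_2]$ with $F=F^0$, $R_0=\ell^3$ and $\mathfrak r=0$. Stop the energy if it reaches $n^{-\gamma}$. By Eqs.~\eqref{eq:doob} and \eqref{eq:t1}, it is likely to stay below $n^{-2\gamma+O(\theta)}$, and then it is not stopped. Together with Step 1, this proves i).

\smallskip
\textbf{Step 4: the Gaussian limit.} On the strip $|\mathrm{Im}\,x|<1$, the function $y_n$ differs by $O(\ell^{-2})$ from the entire function $Y_n(x)=e^{\lambda T}z^\flat(t_2,\ell x)$, on the likely event of Step 3. It suffices to study $Y_n$. We use bilinear pairings, for which $\cL_k$ is symmetric. For a smooth real $\phi(\q)$,
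$$\la Y_n(x),\phi\ra=\int_{[0,t_1/2]}\la\Xi(\ud s),\zeta\Phi_s\ra_{\TL\times\unitq},$$
where
$$\Phi_s(y,\cdot)=\frac{\sqrt{n\Omega}}{L^3}\sum_kS(k)\,e^{ik\cdot(\ell x-y)}e^{-\lambda t_2}e^{(t_2-s)\cL_k}\phi .$$
By Lem.~\ref{lem:lin}~ii), all derivatives of $\Phi_s$ are $O(\sqrt n\,e^{-\lambda s})$. By Plancherel's formula,
$$\frac1n\int_{\TL}\|\Phi_s\|_{H^6}^2\,\ud y\le Ce^{-2\lambda s}\|\phi\|^2_{H^{-6}} .$$
Both bounds are locally uniform in $x\in\C^3$. The second implies $\EE|\la Y_n(x),\phi\ra|^2\le C\|\phi\|_{H^{-6}}^2$. Summing over spherical harmonics, we get $\EE\|Y_n(x)\|_{H^1}^2\le C$. The theorems of Montel and Rellich then give tightness.

To identify the limit, take real $x,x'$ and test functions $\phi,\phi'$, with associated $\Phi,\Phi'$. The bracket of the two martingale parts is
\begin{equation}\label{eq:bracket}
\frac D{2n}\int_0^{t_1/2}\la f^N(s),\zeta^2\,\nabla_\q\Phi_s\cdot\nabla_\q\Phi_s'\ra_{\TL\times\unitq}\,\ud s .
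\end{equation}
Within one period, $\zeta$ is supported in $\{|y|\le7\ell^3\}$. By Eq.~\eqref{eq:first}, we may replace $f^N$ by $1$, with an error tending to zero in probability.

We may also replace $\zeta$ by $1$. Indeed, if $L>8\ell^3$, apply Plancherel's formula to the difference quotients in $k$, which are controlled by Lem.~\ref{lem:lin}~ii). This gives
$$\frac1n\int_{\TL}\mathrm{dist}(y,0)^2\,\|\Phi_s\|_{H^1}^2\,\ud y\le C\ell^4e^{-2\lambda s},$$
while $\zeta=1$ up to the distance $2\ell^3$.

Now use Plancherel's formula, Lem.~\ref{lem:lin}~iii) and dominated convergence. The oscillating factors $e^{\mp itA(\xi)/\ell}$ cancel, because $A(\xi)$ commutes with $B(\xi)$. Since $-\Delta_\q=8$ on $E$, the bracket \eqref{eq:bracket} tends in probability to $\frac D2\cdot\frac8{2\lambda}\,\Sigma=\frac{2D}\lambda\Sigma$, where
$$\Sigma=\int e^{i\xi\cdot(x-x')}\la e^{-2B(\xi)}\Pi\phi,\Pi\phi'\ra\,\mathfrak m(\ud\xi).$$

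The atom at $s=0$ gives a sum of independent centred variables of size $O(n^{-1/2})$. The covariance of the two sums is
$$\frac1n\int\zeta^2\Phi_0\Phi_0'-\frac1{nL^3}\int\zeta\Phi_0\int\zeta\Phi_0'.$$
The first term tends to $\Sigma$ as above. The second tends to $0$, because $n^{-1}\int_{\TL}|\int\Phi_0\,\ud\q|^2\,\ud y\to0$ by Lem.~\ref{lem:lin}~iii). Lindeberg's theorem applies to these sums. A continuous martingale whose bracket has a deterministic limit is asymptotically Gaussian and independent of $\mathscr F_0$. The limit is therefore Gaussian, with covariance $(1+2D/\lambda)\Sigma=(\beta/\lambda)\Sigma$. This is Eq.~\eqref{eq:cov}.
\end{proof}

\subsection{The macroscopic limit}

In this subsection $\tau=t-t_n$, and $x$ is the position divided by $\ell$. With $K_\ell=\ell^3K(\ell\,\cdot)$, the kinetic equation becomes
\begin{equation}\label{eq:scaled}
\pa_\tau F=\Gamma(F)+\cR(F),\qquad\cR(F)=-\ell^{-1}\vv\cdot\nabla_xF+\cT[G_{K_\ell*F}-G_F]F .
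\end{equation}
The following statement is deterministic.

\begin{proposition}[Local solution with exponential accuracy]\label{prop:local}
For each $Y_0\in E_*$ there is $\eps_0>0$ with the following property. Let $x_0\in\R^3$ and $r>0$. Let $y_n$ be holomorphic, with values in $L^2$, on the polydisc of centre $x_0$ and radius $4r$. Assume that $y_n$ is real for real $x$ and that $\|y_n-Y_0\|_{L^2}\le\eps_0$. Then, for large $n$, there are real functions $F_n(\tau,x)$, defined for $-T\le\tau\le s_0\ell$ and $|x-x_0|\le r/2$, such that:
\begin{enumerate}[i)]
\item $F_n$ and $\nabla_xF_n$ are bounded in $L^2$, $\rho_{F_n}\ge1/2$, and
$$\|F_n(-T)-1-e^{-\lambda T}y_n\|_{L^2}+\|\pa_\tau F_n-\Gamma(F_n)-\cR(F_n)\|_{H^{-1}}\le Ce^{-c\ell}.$$
The number $s_0>0$, all these bounds and the threshold for $n$ depend only on $Y_0$ and $r$.
\item Suppose that $y_n\to y$ locally uniformly, with $y(x)\in E$ for real $x$. Then, uniformly for $|x-x_0|\le r/4$:
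\begin{itemize}
\item $F_n(\tau,x)-\Psi(\tau;y(x))\to0$ in $L^2$, uniformly for $\tau$ bounded above;
\item $F_n(\ell s,x)\to\rho M_{\bq}(s,x)$ in $L^2$, locally uniformly in $s\in(0,s_0]$, where $(\rho,\bq)$ is the solution of Eq.~\eqref{eq:SOHQ}, analytic in $x$, with initial datum $(1,\bq(y))$.
\end{itemize}
\end{enumerate}
\end{proposition}

\begin{proof}
We take $x_0=0$ and write $\Psi=\Psi(\cdot;Y_0)$ and $M_0=M_{\bq(Y_0)}$. We require $\eps_0$ to be smaller than the distance from $Y_0$ to $E\setminus E_*$.

\smallskip
\textbf{Step 1: the truncated equation.} Let $\kappa\in(0,1]$ be a small constant, and $p=\lfloor\kappa r\ell\rfloor$. Let $\cP$ be the algebra of polynomials in $x$ modulo terms of degree larger than $p$. For $u=\sum_{|\alpha|\le p}u_\alpha x^\alpha$, with coefficients in $\C$ or $L^2$, put
$$|u|_b=\sum_\alpha\|u_\alpha\|\,b^{|\alpha|},\qquad|u|_b'=\frac{\ud}{\ud b}|u|_b=\sum_j|\pa_ju|_b .$$
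We write $|u|_{b,-}$ when the coefficients are measured in $H^{-1}$. These norms are submultiplicative, and $|uw|_b'\le|u|'_b|w|_b+|u|_b|w|'_b$. For $b\ge r/2$,
\begin{equation}\label{eq:bern}
\ell^{-1}|u|_b'\le2\kappa|u|_b,\qquad|K_\ell*u-u|_b\le C\ell^{-1}|u|_b' .
\end{equation}
The second inequality follows from the first, since on polynomials $K_\ell*u=\int K(z)e^{-z\cdot\nabla/\ell}u\,\ud z$.

The matrix $G_f$ is a holomorphic function of finitely many moments of $f$. Expanding it in power series, we define $\Gamma$ and $\cR$ on $\cP\otimes L^2$. Consider the elements within a small fixed $|\cdot|_b$-distance of the closure of the orbit of $\Psi$. On this set, $\Gamma-\frac D4\Delta_\q$ has bounded first and second derivatives from $|\cdot|_b$ to $|\cdot|_{b,-}$. By Eq.~\eqref{eq:bern}, on the same set,
\begin{equation}\label{eq:R}
|\cR(F)|_{b,-}\le C\ell^{-1}|F|_b',\qquad|\cR(F)-\cR(\tilde F)|_{b,-}\le C\kappa|F-\tilde F|_b .
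\end{equation}
These constants do not depend on $p$, $\kappa$, $r$ or $b$.

Let $F=F_n$ solve Eq.~\eqref{eq:scaled} in $\cP\otimes L^2$, starting at $\tau=-T$ from the Taylor polynomial of $1+e^{-\lambda T}y_n$. This is a finite semilinear parabolic system on $\unitq$. Its solution exists as long as it stays in the set above.

\smallskip
\textbf{Step 2: from disorder to equilibrium.} Let $\eta_0>0$ be the small number, depending only on $M_0$, that is fixed in Step 3. Choose $\tau_0$ with $\|\Psi(\tau_0)-M_0\|_{L^2}\le\eta_0/3$. Let $\tilde H$ be the Taylor polynomial of $x\mapsto H(\tau;y_n(x))$. It solves $\pa_\tau\tilde H=\Gamma(\tilde H)$ in $\cP\otimes L^2$. By Prop.~\ref{prop:orbit}~ii) and Cauchy's inequalities, on $[-T,\tau_0]$,
$$|\tilde H-\Psi|_{3r}\le Ce^{\lambda\tau}(\eps_0+e^{-\lambda T}),\qquad|\tilde H|_{2r}'\le Ce^{\lambda\tau}/r,$$
with $C$ independent of $r$. We fix $\eps_0$ so that, for large $n$, the first quantity is at most $\eta_0/3$ and $\tilde H$ is well inside the set of Step 1.

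Let $W(\tau)=e^{-\lambda\tau}|F-\tilde H|_{2r}$. As long as $W$ is small, Eqs.~\eqref{eq:L0} and \eqref{eq:R} give
$$W(\tau)\le C\int_{-T}^\tau\big(1+(\tau-s)^{-1/2}\big)\Big((e^{\lambda s}+\kappa)W(s)+\frac1{r\ell}\Big)\ud s .$$
Pass to the running supremum of $W$, absorb the part of the integral where $\tau-s$ is small, and apply Gronwall's lemma. This yields
$$\sup_{[-T,\tau_0]}W\le\frac{CT}{r\ell}\,e^{C'\kappa T},$$
with $C'$ independent of $\kappa$. Since $e^{\lambda T}=\ell^{12}$, the right-hand side tends to $0$ if $\kappa<\lambda/(12C')$. Thus $F$ exists up to $\tau_0$, and $|F(\tau_0)-M_0|_{2r}\le\eta_0$ for large $n$.

\smallskip
\textbf{Step 3: the hydrodynamic time scale.} Let $\sP$ be the projection of Lem.~\ref{lem:eq} at $M_0$. Near $M_0$, the equilibria form an analytic manifold. We parametrise its complexification as $\cM(U)$, with $U$ in the range of $\sP$ and $\sP(\cM(U)-M_0)=U$. In $\cP\otimes L^2$, set
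$$U=\sP(F-M_0),\qquad w=F-\cM(U),\qquad\cS=\Gamma(F)-\Gamma'(M_0)w .$$
Then $\sP w=0$, and
\begin{equation}\label{eq:Uw}
\pa_\tau U=\sP(\cS+\cR),\qquad\pa_\tau w=\Gamma'(M_0)w+\big(1-\cM'(U)\sP\big)(\cS+\cR).
\end{equation}
The last term lies in the kernel of $\sP$. Suppose that $|U|_b+|w|_b\le\eta_1$, a small constant. Since $\Gamma(\cM(U))=0$, Step 1 gives
$$|\cS|_{b,-}\le C\eta_1|w|_b,\qquad|\cR|_{b,-}\le C\ell^{-1}|U|'_b+C\kappa|w|_b .$$

We let the radius decrease, $b(\tau)=2r-V_0(\tau-\tau_0)/\ell$, for as long as $b\ge r$. Write
$$\mathsf u=|U|_{b(\tau)},\qquad\mathsf w=|w|_{b(\tau)},\qquad\mathsf j=\ell^{-1}|U|'_{b(\tau)}\le2\kappa\mathsf u .$$
By Eq.~\eqref{eq:Uw}, Lem.~\ref{lem:eq} and the monotonicity of the norms in $b$,
\begin{align*}
\frac{\ud\mathsf u}{\ud\tau}+V_0\,\mathsf j&\le C(\eta_1+\kappa)\mathsf w+C\mathsf j,\\
\mathsf w(\tau)&\le Ce^{-c(\tau-\tau_0)}\mathsf w(\tau_0)+C\int_{\tau_0}^\tau\frac{e^{-c(\tau-s)}}{\sqrt{\tau-s}}\big((\eta_1+\kappa)\mathsf w+\mathsf j\big)\,\ud s .
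\end{align*}
Here the constants depend only on $M_0$. For small $\eta_1$ and $\kappa$, the second inequality gives
$$\int\mathsf w\le C\mathsf w(\tau_0)+C\int\mathsf j,\qquad\sup\mathsf w\le C\mathsf w(\tau_0)+C\kappa\sup\mathsf u .$$
Integrate the first inequality and take $V_0$ large enough to absorb $\int\mathsf j$. We find $\mathsf u+\mathsf w\le C_0\eta_0$, with $C_0$ depending only on $M_0$. We fix $\eta_0<\eta_1/C_0$. By continuity, $F$ exists up to $\tau=s_0\ell$, with $s_0=r/(2V_0)$, and $|F-M_0|_r\le C\eta_1$ for $\tau\ge\tau_0$.

Now regard $F$ as an ordinary polynomial. Its residual in Eq.~\eqref{eq:scaled} is, up to sign, the part of degree larger than $p$ in the Taylor series of $\cT[G_{K_\ell*F}]F$. The full series has bounded $|\cdot|_{r,-}$-norm. The residual is therefore $O(2^{-p})$ for $|x|\le r/2$, and the same holds for the initial error. This proves i).

\smallskip
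\textbf{Step 4: identification of the limit.} From now on, constants may depend on $r$. At the radius $r/2$ we have $|F|'_{r/2}\le C$, so $|\cR|_{r/2,-}\le C/\ell$. Eq.~\eqref{eq:Uw} then gives, for $\tau\ge\tau_0$,
\begin{equation}\label{eq:slow}
|w|_{r/2}+|\pa_\tau U|_{r/2}\le C\big(e^{-c(\tau-\tau_0)}+\ell^{-1}\big).
\end{equation}
For real $x$, the first convergence in ii) holds on $[-T,\tau_0]$ by Step 2 and Prop.~\ref{prop:orbit}~ii), applied with $Y=y(x)$. It extends to later bounded times because $\cR=O(1/\ell)$. It is uniform in $x$ by equicontinuity.

By Eq.~\eqref{eq:slow} and Montel's theorem, a subsequence of $U(\ell s,x)$ converges locally uniformly for $s>0$. The limit $U^\infty$ is Lipschitz in $s$ and holomorphic in $x$, and $F(\ell s,x)\to\cM(U^\infty)=:\rho M_{\bq}$. For fixed $\tau\ge\tau_0$, Eq.~\eqref{eq:slow} also gives
$$\limsup_n\|F(\ell s,x)-F(\tau,x)\|_{L^2}\le C(e^{-c(\tau-\tau_0)}+s).$$
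Let $s\to0$ and $\tau\to\infty$. By Prop.~\ref{prop:orbit}~iii), $\rho M_{\bq}=M_{\bq(y(x))}$ at $s=0$.

Let $\psi_U$ be a GCI for the equilibrium $\cM(U)$, chosen to depend smoothly on real $U$. For $s$ bounded away from $0$, Lem.~\ref{lem:eq} and Eq.~\eqref{eq:slow} give
$$\int\Gamma(F)\psi_U\,\ud\q=O(\|w\|_{L^2}^2)=O(\ell^{-2}).$$
Since $K$ is even, $K_\ell*F-F=O(\ell^{-2})$. With $\pa_s=\ell\,\pa_\tau$, point i) thus yields
$$\int(\pa_sF+\vv\cdot\nabla_xF)\,\psi_U\,\ud\q=O(\ell^{-1}).$$
The contribution of $\pa_sw$ is $\pa_s\int w\psi_U-\int w\,\pa_s\psi_U$. It tends to zero in the sense of distributions, because $\pa_sU$ is bounded. In the limit, $\int(\pa_s+\vv\cdot\nabla_x)(\rho M_{\bq})\,\psi\,\ud\q=0$ for every GCI. By (F2), $(\rho,\bq)$ solves Eq.~\eqref{eq:SOHQ}.

In the coordinates $U$, this is a system $\pa_sU=\sum_jA_j(U)\pa_jU$ with analytic coefficients. Solutions holomorphic in $x$ are locally unique, by the Cauchy--Kovalevskaya theorem in the form of Ref.~\cite{Nis1}. By analytic continuation in $x$, they are unique on all of $[0,s_0]$. Hence the whole sequence converges.
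\end{proof}

\begin{proof}[Proof of Th.~\ref{th:main}]
Choose countably many $Y_0\in E_*$ such that the balls of centre $Y_0$ and radius $\eps_0(Y_0)/2$ cover $E_*$. A \emph{chart} is a triple $(Y_0,x_0,r)$ with such a $Y_0$, a rational point $x_0$ and a rational $r\in(0,1/8)$. Its closed polydisc of radius $4r$ lies in the strip of Prop.~\ref{prop:linear}.

Fix a chart, and consider the $\mathscr F_{t_1}$-measurable event that the function $y_n$ of Prop.~\ref{prop:linear} satisfies $\|y_n-Y_0\|_{L^2}\le\eps_0$ on the polydisc. On this event, let $F_n$ be given by Prop.~\ref{prop:local}. Take a smooth cut-off $0\le\zeta_1\le1$, equal to $1$ for $|x-x_0|\le r/3$ and supported in $\{|x-x_0|<r/2\}$. In the original variables, put
$$F(t,\ell x)=1+\zeta_1(x)\big(F_n(t-t_n,x)-1\big),\qquad t\ge t_2 .$$
Its residual $\mathfrak r$ is bounded everywhere, and it is $O(e^{-c\ell})$ within the distance $r\ell/4$ of $\ell x_0$. The same is true of $F(t_2)-F^0(t_2)$.

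Apply Prop.~\ref{prop:energy} from the time $t_2$, with $y_0=\ell x_0$ and $R_0=r\ell/5$. Beyond the distance $r\ell/4$, the weight has integral $O(e^{-c\ell})$. By Prop.~\ref{prop:linear}~i), outside an event of vanishing probability, $\cE(t_2)$ and the source terms in Eq.~\eqref{eq:energy} are $O(e^{-c\ell})$. We bound the minimum in Eq.~\eqref{eq:energy} by $1$. Then Eq.~\eqref{eq:doob} gives
$$\cE(t)\le C\ell\,e^{C(t-t_2)-c\ell}.$$
Recall that $T=O(\log\ell)$. So there is $s_1\in(0,s_0]$, depending only on the chart, such that $R(t)\ge r\ell/8$ up to the time $t_n+s_1\ell$ and
\begin{equation}\label{eq:err}
\sup\big\{\|f^N(t)-F(t)\|_{\ell x}:\ t_2\le t\le t_n+s_1\ell,\ |x-x_0|\le r/8\big\}\longrightarrow0
\end{equation}
in probability. We define this error to be $0$ outside the event under consideration.

Consider the vector formed by $y_n$, the error in Prop.~\ref{prop:linear}~i), and the countably many errors \eqref{eq:err}. It converges in law to $(\cY,0)$ in a Polish space. By Skorokhod's theorem, we can realise this convergence almost surely. We then realise each particle system through its conditional law given this vector.

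Call a chart \emph{admissible} if $\|\cY-Y_0\|_{L^2}<\eps_0$ on its closed polydisc. Let $\cU$ be the union of the cylinders $[0,s_1)\times\{|x-x_0|<r/8\}$ over the admissible charts. By continuity of $\cY$, their bases cover $\R^3\setminus\cZ$. For an admissible chart, Prop.~\ref{prop:local}~ii) applies with $y=\cY$. The limits agree on overlaps, by the uniqueness used at the end of its proof.

Finally, $\|\cdot\|_{\ell x}$ controls the pairing with $\varphi(\cdot-\ell x,\cdot)$, and $F$ varies by $O(1/\ell)$ over bounded distances. Point ii) of the theorem, and point i) for $t\ge t_2$, therefore follow from Eq.~\eqref{eq:err} and Prop.~\ref{prop:local}~ii), since a compact set is covered by finitely many cylinders. For $t\le t_2$, both $F^0$ and $\Psi(t-t_n;\cY(x))$ tend to $1$, and point i) follows from Prop.~\ref{prop:linear}~i).
\end{proof}

\section{Defects and global order}\label{sec:defects}

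Let $\bar Q^N=N^{-1}\sum_i(\q_i\otimes\q_i-\Id/4)$ be the $Q$-tensor of the whole population. The next statement shows that $\sqrt{\log n}$ is the critical box size for the onset to produce a single flock.

\begin{corollary}\mbox{}
\begin{enumerate}[i)]
\item In small boxes, as $n\to\infty$ and then $\tau\to\infty$, $\bar Q^N(t_n+\tau)$ converges in law to $c_1(\bq\otimes\bq-\Id/4)$, with $\bq$ uniform on $\unitq$.
\item In large boxes, $\bar Q^N(t_n+\tau)\to0$ in probability for every $\tau$. Almost surely, $\cZ$ has measure zero, and there are infinitely many disjoint circles in $\R^3\setminus\cZ$ along which $\bq(\cY)$, followed continuously, returns to its opposite. Every disc bounded by such a circle meets $\cZ$.
\end{enumerate}
\end{corollary}

\begin{proof}
In both cases, $\cY(x)$ is a non-degenerate Gaussian vector. It belongs to $E_*$ almost surely, so $\cZ$ has measure zero. Its law is invariant under left multiplication by $\unitq$, because Eq.~\eqref{eq:B} is covariant under rotations. Hence $\bq(\cY(x))$ is uniform up to sign, and $\EE\,Q_{\Psi(\tau;\cY(x))}=0$. Moreover, $\bar Q^N$ is the mean of $K*Q_{f^N}$ over $\TL$. Point i) now follows from Th.~\ref{th:main}~i), Prop.~\ref{prop:orbit}~iii) and (F1).

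In large boxes, the covariance \eqref{eq:cov} tends to $0$ at infinity, so $\cY$ is mixing. By translation invariance, for every $R>0$,
$$\EE|\bar Q^N|\le\EE\Big|R^{-3}\int_{[0,R]^3}K*Q_{f^N}(\ell x)\,\ud x\Big| .$$
At the time $t_n+\tau$, the integrand is dominated by $K*\rho_{f^N}(\ell x)$, which has mean $1$ and tends to $1$ almost surely. It is thus uniformly integrable, and in the limit it may be replaced by $Q_{\Psi(\tau;\cY(x))}$. The ergodic theorem shows that the resulting bound tends to $0$ as $R\to\infty$.

The spectral density of $\cY$ is everywhere positive definite. The restriction of $\cY$ to a circle therefore has full support among continuous functions. The loops in $E_*$ whose leading eigenvector changes sign form a non-empty open set. So a given circle has the stated property with positive probability. By mixing, infinitely many disjoint translates of it have this property. If a disc bounded by one of them avoided $\cZ$, the eigenvector could be chosen continuously on that disc, which is impossible.
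\end{proof}

\section{Conclusion}

We have followed a model of body attitude coordination from independent uniform data to the regime governed by the SOHQ system. The instability of the isotropic state selects the macroscopic length and produces an initial datum that is analytic away from its defects. This analyticity allows the hydrodynamic limit to be proved without any stability estimate for inhomogeneous perturbations of a flock.

Three questions remain. The first is the case $\delta=0$, where the dynamics is nonlinear from the first instant and the Gaussian description has no reason to hold. The second is the law of motion of the defects, which is needed to continue the limit beyond $\cU$. The third is whether order persists for all times at a fixed density.

\appendix
\section{The local norms: some properties}

\begin{lemma}\label{lem:norm}
For every $\theta>0$ there are $\eta,\mu\in(0,1]$ such that Eq.~\eqref{eq:dissip} holds for all $y$. Moreover, let $\|u\|_{\TL}=\|\Lambda^{-3}u\|_{L^2(\TL\times\unitq)}$ for periodic $u$. Then $\|u\|_y\le C\|u\|_{\TL}$. If $u$ has only frequencies $|k|\ge1$, then
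$$\|e^{t\cL}u\|_{\TL}\le e^{(\lambda-c_0+\theta)t}\|u\|_{\TL},\qquad c_0=\min\Big(\lambda,\beta\big(1-\sup_{|k|\ge1}\hat K\big)\Big).$$
\end{lemma}

\begin{proof}
Consider first the unweighted norm $\|\Lambda^{-3}\cdot\|_{L^2}$, on $\R^3$ or on $\TL$. The commutator $[\vv\cdot\nabla_x,\Lambda]$ is $\sqrt\eta$ times a differential operator of order two in $(\nabla_x,\sqrt\eta\nabla_\q)$, whose coefficients are smooth uniformly in $\eta$. By elliptic regularity,
$$\Lambda^{-3}[\vv\cdot\nabla_x,\Lambda^3]=\sum_{j=0}^2\Lambda^{j-3}[\vv\cdot\nabla_x,\Lambda]\Lambda^{2-j}$$
has norm $O(\sqrt\eta)$ on $L^2$. Since $\vv\cdot\nabla_x$ is skew-adjoint on $L^2$, its symmetric part for our norm is $O(\sqrt\eta)$. We fix $\eta$ so that it is at most $\theta/3$.

The operator $\frac D4\Delta_\q+\beta K*\Pi$ is self-adjoint and commutes with $\Lambda$. On spherical harmonics one checks that it is at most $\lambda+9c-c(1-\Delta_\q)$ for $0<c\le D/4$. We take $9c\le\theta/3$. On frequencies $|k|\ge1$ this operator is at most $\lambda-c_0$, which proves the last claim.

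To insert the weight, put $w=\chi_yu$. Then
$$\chi_y\cL u-\cL w=(\vv\cdot\nabla\log\chi_y)\,w+\beta\int K(z)\Big(\frac{\chi_y(x)}{\chi_y(x-z)}-1\Big)\Pi w(x-z)\,\ud z .$$
Both multipliers are $O(\mu)$, together with all their derivatives. For fixed $\eta$, the right-hand side is thus an operator of norm $O(\mu)$ applied to $w$. Taking $\mu$ small gives Eq.~\eqref{eq:dissip}. The bound $\|u\|_y\le C\|u\|_{\TL}$ follows from a partition of unity into cells of diameter less than $1$, since $\chi_y$ is summable over the cells.
\end{proof}

\end{document}
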